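\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gon}{gon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Non-filtrable bundles on non-K\"ahler elliptic surfaces]
{Non-filtrable and irreducible vector bundles on non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\^{\i}nz\u{a}nescu and Moraru determined the Chern classes of holomorphic rank-2 bundles on minimal non-K\"ahler elliptic surfaces. Their theorem yields non-filtrable bundles in an interval of discriminants $\Delta$, but this interval is often empty. We prove that non-filtrable and irreducible bundles exist in every rank $r\geq2$ and for every first Chern class in the N\'eron--Severi group, above bounds that depend only on $r$ and on the genus $g\geq 2$ of the base. Non-filtrable bundles exist when $r^2\Delta\geq (r-1)(g-1)+3$, and irreducible bundles exist when $r\Delta\geq g$. Neither the constant $3$ nor the constant $g$ can be lowered. For $r=2$ and for every $r>g$, we find the optimal bound for irreducible bundles of rank $r$.
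\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the existence of holomorphic vector bundles with few subsheaves on non-K\"ahler elliptic surfaces. A bundle of rank $r$ is \emph{filtrable} if it has a filtration by coherent subsheaves with quotients of rank one. It is \emph{irreducible} if it has no coherent subsheaf of rank strictly between $0$ and $r$; it is then stable for every Gauduchon metric. On a non-projective surface, the discriminant
\[ \Delta=\Delta(r,c_1,c_2):=\frac1r\left(c_2-\frac{r-1}{2r}c_1^2\right) \]
of a holomorphic bundle is non-negative, and the Chern classes of filtrable bundles are known \cite{BaL}. On a non-K\"ahler elliptic surface, they are characterised by an inequality $\Delta\geq m(r,c_1)$, where $m(r,c_1)$ depends only on the N\'eron--Severi lattice.

Less is known about the Chern classes of the remaining bundles. Irreducible bundles were found on certain tori in \cite{ElFo}, and on surfaces of algebraic dimension zero and Kodaira surfaces in \cite{BaL}; see also \cite{ABT,TT}. On classical Hopf surfaces they exist in rank two \cite{BH} and in every higher rank \cite{BG}. Now let $X\to B$ be any minimal non-K\"ahler elliptic surface. Br\^{\i}nz\u{a}nescu and Moraru \cite[Theorem 4.5]{BM} attach an integer $d\geq0$ to $c_1\in NS(X)$ and prove that a rank-2 bundle exists if and only if $\Delta\geq m(2,c_1)-d/2$. The bundles with
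\[ m(2,c_1)-d/2\leq\Delta<m(2,c_1) \]
are non-filtrable. When $d=0$, for instance when $c_1=0$ or $NS(X)$ is finite, their theorem does not say for which $\Delta$ non-filtrable bundles occur. They reduce this question to the existence of irreducible bisections of the relative Jacobian (see also \cite{AT}). Ornea and Verbitsky \cite[\S1.3]{OV} describe the existence of non-filtrable bundles over bases of genus $g\geq2$ as mostly open.

We obtain bounds that hold on every such surface and for every $c_1\in NS(X)$. For all $r\geq 2$, non-filtrable bundles exist as soon as
\[ r^2\Delta\geq (r-1)(g-1)+3. \]
For irreducible bundles, let $N(r,g)$ be the least integer with the following property: on every minimal non-K\"ahler elliptic surface $X$ over a curve of genus $g$, every pair $(c_1,c_2)\in NS(X)\times\mathbb Z$ with $r^2\Delta\geq N(r,g)$ comes from an irreducible bundle of rank $r$. (The number $r^2\Delta$ is an integer.) We prove that, for every $g\geq 2$,
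\[ N(2,g)=2\left\lfloor\frac{g+1}2\right\rfloor+1,\qquad
   N(r,g)=rg-\left\lfloor\frac g2\right\rfloor\quad\text{for all } r>g. \]
For $3\leq r\leq g$ we do not determine $N(r,g)$ in general. We show that it lies between $(r-1)g-1$ and $rg-\lfloor (r-1)/2\rfloor$, and that it is at most $(r-1)(g+r-1)$ when $r$ is prime.

The passage from bundles to curves on the relative Jacobian is the spectral construction of \cite{BH,ABT,BM}, carried out in rank $r$. The difficulty is to produce \emph{integral} curves, since the reducible ones often form families of excess dimension. We use two methods. The first studies the fixed part of a general linear system in a given numerical class. It combines a splitting argument from \cite[\S5]{BLNP} with an estimate that forces the fixed part to be a pullback of the theta divisor of $B$. The second is topological. It starts from a Lefschetz theorem of the kind used by Fulton and Lazarsfeld \cite{FL} and, in prime rank, ends with a Borsuk--Ulam argument.

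Section 2 concerns line bundles on $X$ and on its relative Jacobian. Section 3 sets up the spectral correspondence and studies the topology of spaces of spectral curves. The existence theorems and their optimality are proved in Section 4.

\section{Line bundles}

Let $\pi:X\to B$ be a minimal non-K\"ahler elliptic surface over a curve of genus $g$. Its smooth fibres are isomorphic to one elliptic curve $T$. Near a multiple fibre, $X$ is the quotient of $U\times T$ by a free action of a cyclic group, where $U$ is a disc. Set $A:=\Pic^0(T)$ and $J:=\Pic^0(B)$. Let $\Lambda$ be the group of holomorphic maps $B\to A$ modulo constants. It is a lattice on which the degree is a positive definite quadratic form. We use the following facts from \cite[\S2]{BM}.

\begin{itemize}
\item[(L1)] A line bundle on $X$ has degree zero on the smooth fibres, and its restrictions to them define a holomorphic map $B\to A$. Every holomorphic map $B\to A$ arises in this way.
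\item[(L2)] This gives an isomorphism $NS(X)/\mathrm{Tors}\to\Lambda$, $c\mapsto\widehat c$, with $c^2=-2\deg\widehat c$. The torsion subgroup is generated by the classes of the reduced fibres, and it contains $c_1(K_X)$. Also, $\chi(\OO_X)=0$.
\item[(L3)] There is a finite cover $B'\to B$ such that the normalisation $X'$ of $X\times_BB'$ is a principal $T$-bundle over $B'$.
\end{itemize}
For any finite cover $C\to B$ by a smooth connected curve, the normalisation of $X\times_BC$ is again a minimal non-K\"ahler elliptic surface with fibre $T$.

The relative Jacobian of $X$ is $S:=B\times A$. Write $F_b=\{b\}\times A$ and $B_t=B\times\{t\}$. Let $\Sigma_\varphi$ be the graph of $\varphi:B\to A$, and let $\tau_t$ be the translation of $S$ by $t\in A$. An effective divisor is \emph{horizontal} if it contains no fibre $F_b$.

To a line bundle $L$ on $S$ we attach the integers $r=L\cdot F_b$ and $k=L\cdot B_t$, and the \emph{sum map} $\varphi:B\to A$, which sends $b$ to the sum in $A$ of a divisor of $L|_{F_b}$. By the seesaw principle, $L$ is algebraically equivalent to $\Sigma_\varphi+(r-1)B_0+(k-\deg\varphi)F_b$. We therefore write elements of $NS(S)$ as triples $\alpha=(r,\varphi,k)\in\mathbb Z\times\Lambda\times\mathbb Z$, and we put
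\[ D(\alpha):=\tfrac12\alpha^2=rk-\deg\varphi, \]
\[ \chi(\alpha):=D(\alpha)-r(g-1),\qquad \rho(\alpha):=D(\alpha)-(r-1)(g-1). \]
By Riemann--Roch, $\chi(\alpha)=\chi(L)$. For $\psi:B\to A$, the \emph{shear} $(b,t)\mapsto(b,t+\psi(b))$ is an automorphism of $S$ over $B$. It preserves $r$ and $D$, and it replaces $\varphi$ by $\varphi+r\psi$.

We call a class \emph{good} if it contains an effective divisor whose horizontal part is an integral curve. Goodness is preserved by shears and by increasing $k$.

\begin{lemma}\label{easy}
Let $r\geq2$, and let $\gon(B)$ be the gonality of $B$.

(i) If $k\geq\gon(B)$, then $(r,0,k)$ is good. If $k<\gon(B)$, then every effective divisor in this class is a sum of sections and fibres.

(ii) If $\varphi\neq0$ and $k\geq2\deg\varphi$, then $(r,\varphi,k)$ is good.
\end{lemma}

\begin{proof}
By Bertini's theorem, a base-point-free linear system of positive self-intersection has an integral member.

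(i) The line bundles of class $(r,0,k)$ are the products $M\boxtimes M'$ with $\deg M=k$ and $\deg M'=r$. For $k=\gon(B)$, both factors can be taken base-point-free. For $k<\gon(B)$ we have $h^0(M)\leq1$, so every section of $M\boxtimes M'$ is a product.

(ii) For $a\in A$, consider the divisor
\[ \Sigma_{\varphi+(r-1)a}+(r-1)B_{-a}+\varphi^*[(r-1)a]\times A, \]
where $[\,\cdot\,]$ denotes a point of $A$ regarded as a divisor. Its class is $(r,\varphi,2\deg\varphi)$, which has positive square. The restrictions of its line bundle to $F_b$ and $B_t$ do not depend on $a$, so these divisors are linearly equivalent. Each point of $S$ lies on only finitely many of them.
\end{proof}

We shall use the classical bound $\gon(B)\leq\lfloor (g+3)/2\rfloor$, which is an equality for the general curve \cite{ACGH}. In particular, $\gon(B)\leq g$ for $g\geq2$. The other source of lower bounds is the following.

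\begin{lemma}\label{hyper}
Let $g\geq 2$.

(i) If $B$ is hyperelliptic, $\varphi\neq0$ and $(r,\varphi,k)$ is good, then $rk+\deg\varphi\geq r(g+1)$.

(ii) There is a hyperelliptic curve of genus $g$ with a map of degree $\lfloor g/2\rfloor+1$ to $A$.
\end{lemma}

\begin{proof}
(i) After decreasing $k$, we may assume that the class contains an integral curve $C$. The hyperelliptic involution $\iota$ acts on $\Lambda$ by $-1$. Thus $\iota C$ has class $(r,-\varphi,k)$, so $\iota C\neq C$ and $C\cdot\iota C=2rk+2\deg\varphi$. Let $w$ be one of the $2g+2$ fixed points of $\iota$. Near a point of $F_w=\{z=0\}$, the two curves have equations $f(z,t)$ and $f(-z,t)$, which both lie in the ideal $(z,f)$. Hence the points of $F_w$ contribute at least $C\cdot F_w=r$ to $C\cdot\iota C$.

(ii) Fix a double cover $A\to\mathbb P^1$ and a map $u:\mathbb P^1\to\mathbb P^1$ of degree $\lfloor g/2\rfloor+1$. Over the four branch points of the double cover, we require $u$ to be unramified if $g$ is odd, and to have exactly one ramification point, a simple one, if $g$ is even. The normalised fibre product is then a double cover of $\mathbb P^1$ with $2g+2$ branch points, and it maps to $A$ with degree $\deg u$.
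\end{proof}

\section{Holomorphic vector bundles}

To a rank $r$ and a pair $(c_1,c_2)\in NS(X)\times\mathbb Z$ we associate the class
\[ \alpha(r,c_1,c_2):=\left(r,\ \widehat{c}_1,\ c_2-c_1^2/2\right)\in NS(S). \]
By (L2), every class of positive degree $r$ on the fibres arises in this way, and
\begin{equation}\label{disc}
D(\alpha(r,c_1,c_2))=r^2\Delta(r,c_1,c_2).
\end{equation}
For a bundle $E$ on $X$, put $n_E:=-ch_2(E)=c_2(E)-c_1(E)^2/2$.

Let $G$ be a bundle on a reduced fibre of $\pi$, and let $E\to G$ be a surjection. Its kernel $E'$ is a bundle, called an elementary modification of $E$. We have $n_{E'}=n_E+\deg G$, and $c_1(E)-c_1(E')$ is $\operatorname{rk}G$ times the class of that fibre.

\subsection{The spectral curve of a rank-$r$ vector bundle}

The arguments of this subsection follow those given for rank two in \cite[\S\S3--4]{BM}.

\begin{proposition}\label{spectral}
Let $E$ be a bundle of rank $r$ on $X$. Then $E$ is semistable on the general fibre. There is a unique horizontal effective divisor $C_E$ on $S$ whose restriction to $F_b$, for general $b$, is the sum of the Jordan--H\"older factors of $E|_{\pi^{-1}(b)}$. Its class is $(r,\widehat c_1(E),k)$ with $k\leq n_E$. Equality holds if $E$ is semistable on every reduced fibre.
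\end{proposition}

\begin{proof}
At a smooth fibre where $E$ is unstable, a modification along a quotient of negative degree lowers $\Delta$ by at least $1/r$. Since discriminants are non-negative \cite{BaL}, there are finitely many such fibres.

Assume first that $X$ is a principal bundle, and trivialise it over a disc $U\subset B$. Tensor $E$ with the dual of the Poincar\'e bundle of $T\times A$, and take the derived direct image on $U\times A$. Locally this is a map between two bundles of equal rank. Its determinant vanishes at $(b,\lambda)$ exactly when $H^0(E|_{\pi^{-1}(b)}\otimes\lambda^{-1})\neq0$. A change of trivialisation twists the Poincar\'e bundle by a line bundle from $U\times A$, so these determinants define an effective divisor $S_E$ on $S$.

If $E|_{\pi^{-1}(b)}$ is unstable, then $S_E$ contains $F_b$. Otherwise $S_E$ cuts out the Jordan--H\"older factors on $F_b$, since determinants are multiplicative. In particular, the sum map of $S_E$ is the map defined by $\det E$. For general $\lambda\in A$, let $\mathcal L$ be a line bundle on $X$ inducing the constant map $\lambda$. Its Chern class is torsion, and Riemann--Roch gives
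\[ S_E\cdot B_\lambda=\operatorname{length}R^1\pi_*(E\otimes\mathcal L^{-1})=-\chi(E\otimes\mathcal L^{-1})=n_E. \]
We take $C_E$ to be the horizontal part of $S_E$.

In general, let $\varepsilon:B'\to B$ be the cover in (L3), let $m$ be its degree, and let $E'$ be the pullback of $E$ to $X'$. Put $C_E:=\frac1m\varepsilon_*C_{E'}$. Restriction to general fibres shows that $C_E$ has integer coefficients, that it has the required property, and that $\varepsilon^*C_E=C_{E'}$. Hence $mk\leq n_{E'}=mn_E$. If $E$ is semistable on all reduced fibres, then so is $E'$, and equality holds.
\end{proof}

Let $C\subset S$ be an integral horizontal curve with normalisation $\widetilde C$. Let $W$ be the normalisation of $X\times_B\widetilde C$, with its finite flat map $\gamma:W\to X$. By (L1), there is a line bundle $\mathcal L$ on $W$ inducing the projection $\widetilde C\to A$. We put $E_C:=\gamma_*\mathcal L$. On a general fibre, this bundle is the direct sum of the line bundles given by the points of $C$, so its spectral curve is $C$.

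The bundle $E_C$ is semistable on every reduced fibre. Indeed, over an \'etale chart $U\times T\to X$, the surface $W$ becomes $\widetilde U\times T$ with $\widetilde U\to U$ finite. The pullback of $E_C$ to each $\{u\}\times T$ is therefore an iterated extension of line bundles of degree zero.

\begin{proposition}\label{subsheaves}
A bundle $E$ is irreducible if and only if $C_E$ is integral. It is filtrable if and only if $C_E$ is a sum of sections.
\end{proposition}

\begin{proof}
If $E'\subset E$ is a saturated subsheaf of intermediate rank, then $E'$ and $E'':=(E/E')^{\vee\vee}$ are bundles, and $C_E=C_{E'}+C_{E''}$.

Conversely, let $C$ be a component of $C_E$ of degree $r'<r$ over $B$. On a general fibre of $W\to\widetilde C$, the line bundle $\mathcal L$ is a Jordan--H\"older factor of $\gamma^*E$, and hence a quotient of it, since the fibre is an elliptic curve. The direct image of $\gamma^*E^\vee\otimes\mathcal L$ on $\widetilde C$ therefore has positive rank. After twisting $\mathcal L$ by a line bundle of large degree on $\widetilde C$, we obtain a non-zero map $\gamma^*E\to\mathcal L$, that is, a non-zero map $E\to\gamma_*\mathcal L$. The target has rank $r'$, so the kernel has intermediate rank.

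This proves the first assertion. The second follows by induction on the rank.
\end{proof}

\begin{proposition}\label{criterion}
Let $r\geq2$ and $\alpha=\alpha(r,c_1,c_2)$. An irreducible bundle of rank $r$ with Chern classes $c_1,c_2$ exists if and only if $\alpha$ is good. A non-filtrable one exists if and only if $\alpha$ contains an effective divisor that is not a sum of sections and fibres.
\end{proposition}

\begin{proof}
Necessity follows from Propositions \ref{spectral} and \ref{subsheaves}, by adding fibres to $C_E$. For sufficiency, let $C=C_1+\dots+C_m$ be the horizontal part of the given divisor, with the $C_i$ integral. It is enough to find $E$ with the given Chern classes and with $C_E=C$.

Start from $E_0:=\bigoplus E_{C_i}$. By Proposition \ref{spectral}, the class $c_1(E_0)-c_1$ is torsion, and $n_{E_0}=C\cdot B_t\leq c_2-c_1^2/2$. Some $C_i$ is not a section, so on a general fibre $E_0$ has two non-isomorphic line bundles of degree zero as direct summands. Their sum surjects onto any line bundle of degree one. Modifying along such quotients on distinct general fibres, we reach $n_E=c_2-c_1^2/2$.

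On a reduced fibre where $E$ is semistable, it has a line bundle quotient of degree zero. The corresponding modification preserves $n_E$ and subtracts the class of the fibre from $c_1(E)$. The new bundle is semistable on that fibre, being an extension of semistable bundles of degree zero there, so the operation can be repeated. The torsion of $NS(X)$ is a finite group, generated by a general fibre and the reduced multiple fibres. We can therefore reach $c_1(E)=c_1$. None of these modifications changes $C_E$.
\end{proof}

\subsection{Spaces of spectral curves}\label{spaces}

From now on, $g\geq2$ and $r\geq2$. Fix a map $\varphi:B\to A$. Let $Q_k$ be the projective scheme of effective divisors of class $(r,\varphi,k)$ whose sum map is exactly $\varphi$. It is empty for $k<0$. Write $\rho_k:=\rho(r,\varphi,k)$, so that $\rho_{k-1}=\rho_k-r$. We use sheaf cohomology for the classical topology, with coefficients in a field $\FF$.

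The line bundles of degree $r$ on the fibres with sum map $\varphi$ are the twists of one of them, $L$, by line bundles on $B$. Let $V$ be the direct image of $L$ on $B$, a bundle of rank $r$. For $K\gg0$, the scheme $Q_K$ is the bundle of lines in a vector bundle $\mathcal E$ on a component of $\Pic(B)$, with fibres $H^0(B,V\otimes M)$. It is thus smooth of dimension $\rho_K$. Here we normalise the Poincar\'e bundle of $B$ to be trivial along one point of $B$. A filtration of $V$ by subbundles with line bundle quotients exhibits $\mathcal E$ as an iterated extension of Picard bundles. The duals of these are ample \cite[Ch.~VII, \S2]{ACGH}. Hence $\OO(1)$ is ample on $Q_K$.

For $k<K$, we embed $Q_k$ in $Q_K$ by adding $K-k$ fixed distinct fibres. The next lemma is a standard Lefschetz argument; compare \cite{FL}.

\begin{lemma}\label{lefschetz}
Every component of $Q_k$ has dimension at least $\rho_k$, and $H^i(Q_K,Q_k)=0$ for $i\leq\rho_k$.
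\end{lemma}

\begin{proof}
The divisors through a given point of $S$ form the zero set of a section of a line bundle numerically equivalent to $\OO(1)$. The complement of this set is affine. A divisor contains $F_b$ if and only if it passes through $r$ fixed distinct points of $F_b$ whose sum is not $\varphi(b)$. So $Q_k$ is an intersection of $r(K-k)=\rho_K-\rho_k$ such zero sets, which gives the dimension bound.

The complement of $Q_k$ is covered by $\rho_K-\rho_k$ affine open sets. By the Andreotti--Frankel theorem and Mayer--Vietoris, its homology vanishes in degrees $\geq2\rho_K-\rho_k$. Now apply Poincar\'e duality.
\end{proof}

For bundles of prime rank, we need to discard the vertical components. Let $Y_k$ be the quotient of $Q_k$ in which divisors with the same horizontal part are identified. The equivalence relation is closed, being the union of the images of the spaces $Q_l\times\Sym^{k-l}B\times\Sym^{k-l}B$. Hence $Y_k$ is compact and metrisable. The following lemma is a bounded-degree analogue of the contractibility of spaces of rational maps \cite{Ga}. Its first step is an inclusion--exclusion argument in the style of \cite{Va}.

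\begin{lemma}\label{acyclic}
If $\rho_k\geq r(r-1)$, then $H^0(Y_k)=\FF$ and $H^i(Y_k)=0$ for $0<i\leq2r-3$.
\end{lemma}

\begin{proof}
Let $Q_l^\circ\subset Q_l$ be the open set of horizontal divisors. We first show that
\begin{equation}\label{vanish}
H^i_c(Q_l^\circ)=0\qquad\text{for } l>k \text{ and } i\leq2r-2.
\end{equation}
Fix $b_0\in B$ and put $B^\circ=B\setminus\{b_0\}$. Let $U_l\subset Q_l$ be the set of divisors not containing $F_{b_0}$. Lemma \ref{lefschetz} and the exact sequence of the triple $(Q_K,Q_l,Q_{l-1})$ show that $H^i_c(U_l)=0$ for $i\leq\rho_{l-1}$.

The finite map $U_{l-1}\times B^\circ\to U_l$, $(C,b)\mapsto C+F_b$, has image $U_l\setminus Q_l^\circ$. Let $\FF=\mathcal A^0\to\mathcal A^1\to\cdots$ be its augmented alternating \v Cech complex. The stalk of $\mathcal A^j$ at $C$ is the space of alternating functions of $j$ variables on the finite set $\{b:F_b\subset C\}$. The complex of stalks is exact when this set is non-empty. So $\mathcal A^\bullet$ is a resolution of the extension by zero of the constant sheaf on $Q_l^\circ$.

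Let $\Conf_j$ be the space of unordered $j$-tuples of distinct points of $B^\circ$. Alternating functions vanish on tuples with a repetition. Hence $\mathcal A^j$ is the direct image with proper supports of the sign local system under the quasi-finite map $U_{l-j}\times\Conf_j\to U_l$. We obtain a spectral sequence
\[ E_1^{j,q}=H^q_c(U_{l-j}\times\Conf_j,\mathrm{sign})\ \Longrightarrow\ H_c^{j+q}(Q_l^\circ). \]
The variety $\Conf_j$ is smooth and affine of dimension $j$, so its cohomology with compact supports and local coefficients vanishes below degree $j$. For $l>k$ we have $\rho_{l-j-1}\geq r(r-1-j)$. By the K\"unneth formula, $E_1^{j,q}\neq0$ therefore implies
\[ j+q\geq 2j+\max\{0,\ r(r-1-j)+1\}\geq2r-1. \]
This proves \eqref{vanish}.

Take $K\gg k$, and let $Z\subset Q_K$ be the image of $Q_k\times\Sym^{K-k}B$. The complement of $Z$ is stratified by the spaces $Q_l^\circ\times\Sym^{K-l}B$ with $k<l\leq K$. By \eqref{vanish}, the restriction $H^i(Q_K)\to H^i(Z)$ is an isomorphism for $i\leq2r-3$.

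Taking horizontal parts gives a proper surjection $p:Z\to Y_k$. Its fibre over $C\in Q_l^\circ$, where $l\leq k$, is $C+\Sym^{K-l}B$. This is a projective subbundle of $Q_K$ of relative dimension $K-l-g$. Since $K$ is large, restriction from $Q_K$ to any fibre of $p$ is an isomorphism on cohomology in degrees $\leq2r$. By proper base change, the natural morphism $\bigoplus_qH^q(Q_K)\otimes\FF_{Y_k}[-q]\to Rp_*\FF$ is then an isomorphism on cohomology sheaves in degrees $\leq 2r$. Consequently,
\[ \bigoplus_{a+q=i}H^a(Y_k)\otimes H^q(Q_K)\cong H^i(Z)\cong H^i(Q_K)\qquad(i\leq2r-3), \]
and the lemma follows by comparing dimensions.
\end{proof}

\section{Existence theorems}

Fix $(c_1,c_2)\in NS(X)\times\mathbb Z$. Write $\Delta=\Delta(r,c_1,c_2)$ and $\alpha=\alpha(r,c_1,c_2)=(r,\varphi,k)$. In Theorems \ref{nonfilt}, \ref{allranks} and \ref{prime}, a bundle means a holomorphic bundle on $X$ of rank $r\geq2$ with Chern classes $c_1$ and $c_2$. Recall that $g\geq 2$.

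\subsection{Existence of non-filtrable bundles}

\begin{theorem}\label{nonfilt}
(i) If $\widehat c_1\in r\Lambda$, then a non-filtrable bundle exists if and only if $r\Delta\geq\gon(B)$. In that case an irreducible bundle exists. The inequality holds whenever $r^2\Delta\geq(r-1)(g-1)+3$.

(ii) If $\widehat c_1\notin r\Lambda$, then a non-filtrable bundle exists whenever $r^2\Delta\geq(r-1)(g-1)+2$.
\end{theorem}

\begin{proof}
(i) A shear turns $\alpha$ into $(r,0,r\Delta)$, so Lemma \ref{easy}(i) and Proposition \ref{criterion} apply. If $r^2\Delta\geq(r-1)(g-1)+3$, then the integer $r\Delta$ is at least $g-1-(g-4)/r$. It is thus at least $g$ for $g=2,3$, and at least $(g+2)/2$ for $g\geq4$. In either case, $r\Delta\geq\lfloor(g+3)/2\rfloor$.

(ii) Here $\rho_k\geq2$. By Lemma \ref{lefschetz}, the space $Q_k$ is non-empty and connected, and $b_1(Q_k)=2g$. Suppose that every divisor in $Q_k$ is a sum of sections and fibres. The $r$ sections of such a divisor determine a multiset of elements of $\Lambda$. Finitely many multisets occur, and each occurs on a closed subset of $Q_k$, so only one occurs. Let it consist of distinct elements $\varphi_1,\dots,\varphi_l$ with multiplicities $m_1,\dots,m_l$. Since $\varphi\notin r\Lambda$, we have $l\geq2$.

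The space $Q_k$ is then homeomorphic to $R\times\Sym^jB$, where $j$ is the number of fibres and $R$ is a fibre of the sum map $\prod\Sym^{m_i}A\to A$. The variety $R$ has dimension $r-1$. It is fibred over $A^{l-1}$ in products of projective spaces, so $b_1(R)=2(l-1)>0$. The equality $b_1(Q_k)=2g$ forces $j=0$ and $l=g+1$. A non-constant map $B\to A$ has degree at least two, and $r-m_i\geq l-1$. Therefore
\[ D(\alpha)=\sum_{i<i'}m_im_{i'}\deg(\varphi_i-\varphi_{i'})\geq\sum_im_i(r-m_i)\geq rg. \]
On the other hand, $r-1=\dim Q_k\geq\rho_k$ gives $D(\alpha)\leq(r-1)g$. This is a contradiction, and Proposition \ref{criterion} completes the proof.
\end{proof}

\subsection{Existence of irreducible bundles of arbitrary rank}

\begin{theorem}\label{allranks}
Suppose that $r\Delta>g-\frac12$. Then an irreducible bundle exists, unless there is an element $\psi\in\widehat c_1+r\Lambda$ with
\[ \deg\psi=rg-r^2\Delta>g/2. \]
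If $B$ is hyperelliptic and such a $\psi$ exists, then there is no irreducible bundle.
\end{theorem}

\begin{proof}
If $\psi$ exists, then a shear turns $\alpha$ into $(r,\psi,g)$, and $\deg\psi<r/2$. The last assertion thus follows from Lemma \ref{hyper}(i).

For the first assertion, it is enough to show that $\alpha$ is good or is carried by a shear to a class $(r,\psi,g)$. Indeed, in the second case $\deg\psi=rg-r^2\Delta$ by \eqref{disc}, and Lemma \ref{easy} shows that the class is good if $2\deg\psi\leq g$.

Let $P$ be the variety of line bundles of class $\alpha$. It is a torsor under $\Pic^0(S)=J\times\Pic^0(A)$; we write tensor products additively. Let $h$ be the generic value of $h^0$ on $P$. As $r>0$, these line bundles have no $H^2$, and the hypothesis gives
\[ h\geq\chi(\alpha)>r/2\geq 1. \]
For general $L\in P$, let $\Phi(L)$ be the horizontal part of the fixed divisor of $|L|$. Let $\mathcal D\subset S\times P$ be the closure of this family of divisors. There is a dense open set $U\subset P$ on which $h^0(L)=h$ and $\mathcal D|_{S\times\{L\}}=\Phi(L)$. The group $A$ acts on $S$ and $P$ by translations and preserves $\mathcal D$, and we may assume that it preserves $U$.

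\smallskip
\emph{Step 1: if $\mathcal D=0$, then $\alpha$ is good.}
For $L\in U$, the moving part of $|L|$ has degree $r$ on the fibres. If it has an integral member, we are done. Otherwise, by Bertini's theorem, it is composed with a pencil: its members are sums of $m\geq2$ members of a pencil whose general member $\Gamma$ is integral, and $r=m\,\Gamma\cdot F_b$.

Suppose that the pencil is rational. Since $\tau_t\Gamma+\tau_{-t}\Gamma\sim2\Gamma$, the curve $\tau_t\Gamma$ is a component of a member of the moving system $|m\Gamma|$, and so of a member of the pencil. Being numerically equivalent to that member, it is equal to it. Thus $\tau_t\Gamma\sim\Gamma$ for all $t$, which is false on $F_b$.

The pencil is therefore irrational, so $h\leq m$. Then $r<2m$, and $\Gamma$ is a section. A shear turns $\alpha$ into a class $(r,0,k')$, and $\chi(\alpha)>0$ gives $k'\geq g\geq\gon(B)$. By Lemma \ref{easy}(i), $\alpha$ is good.

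\smallskip
Assume from now on that $\mathcal D\neq0$. Fix a general $L_0\in P$, and identify the coset $L_0+J$ with $J$. Let $\mathcal D_0$ be the restriction of $\mathcal D$ to $S\times J$; its components dominate $J$. Let $x\in NS(J)$ be the class of $\OO(\mathcal D_0)|_{\{s\}\times J}$, where $s\in S$, and let $\theta$ be the class of a theta divisor $\Theta\subset J$.

\smallskip
\emph{Step 2: $x=\theta$.}
The group $A[r]$ of $r$-torsion points preserves the coset $L_0+J$ and the divisor $\mathcal D_0$. The largest divisor $\Phi_0$ on $S$ with $\Phi_0\times J\leq\mathcal D_0$ is thus $A[r]$-invariant. It is horizontal, of degree at most $r<r^2$ on the fibres, so $\Phi_0=0$. Hence every component of $\mathcal D_0$ dominates $S$, and $x$ is a non-zero effective class.

Let $V$ be the direct image of $L_0$ on $B$, and let $\mathcal M$ be a normalised Poincar\'e bundle on $B\times J$. Let $\mathcal P$ be the direct image on $J$ of $L_0\otimes\mathcal M$, or equivalently of $V\otimes\mathcal M$. It is torsion-free of rank $h$. Twisting $V$ by a reduced divisor of large degree on $B$ gives an exact sequence
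\[ 0\to\mathcal P\to\mathcal E\to\mathcal F\to\mathcal R\to0. \]
Here $\mathcal F$ is a direct sum of numerically trivial line bundles, and $\mathcal E$ is an iterated extension of $r$ Picard bundles, so that $c_1(\mathcal E)=-r\theta$. As $\mathcal R$ is a quotient of $\mathcal F$, the class $c_1(\mathcal R)=c_1(\mathcal P)+r\theta$ is effective or zero.

Local sections of $\mathcal P$, regarded as sections of $L_0\otimes\mathcal M$, vanish along $\mathcal D_0$. Evaluation at $h$ general points $s_i\in S$ therefore gives an injection between sheaves of equal rank
\[ \mathcal P\longrightarrow\bigoplus_{i=1}^h(L_0\otimes\mathcal M)(-\mathcal D_0)|_{\{s_i\}\times J}. \]
So $-hx-c_1(\mathcal P)$ is effective or zero. Adding the two classes, we find that $r\theta-hx$ is nef. Since $h>r/2$, the class $2\theta-x$ is ample.

Let $\xi$ be the symmetric endomorphism of $(J,\theta)$ corresponding to $x$ \cite[\S5.2]{BL}. It is diagonalisable on the tangent space. Its eigenvalues lie in $[0,2)$ and form a Galois-stable set of algebraic integers. If $\lambda$ is a non-zero eigenvalue, then all conjugates of $\lambda-1$ lie in $(-1,1)$. The norm of $\lambda-1$ is therefore zero, so $\lambda=1$. Thus $\xi$ is a symmetric idempotent, and it splits $(J,\theta)$ as a product of polarised abelian varieties. As $\Theta$ is irreducible and $x\neq0$, we get $\xi=1$, that is, $x=\theta$.

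A principal polarisation has a single section, and all components of $\mathcal D_0$ dominate $S$. Hence there is a morphism $f:S\to J$ such that
\begin{equation}\label{theta}
\mathcal D_0=\{(s,M)\in S\times J: M\in\Theta+f(s)\}.
\end{equation}

\smallskip
\emph{Step 3: variation of the moving part} (compare \cite[\S5]{BLNP}).
Define a morphism $q:P\to\Pic(S)$ by $q(L)=L-\OO(\mathcal D)|_{S\times\{L\}}$. It commutes with the translations $\tau_t$. The differences $q(L)-q(L')$ form an abelian subvariety $N\subset\Pic^0(S)$.

For general $L$ and $L'$, the line bundle
\[ L'':=q(L)+\OO(\Phi(L'))=L'+\big(q(L)-q(L')\big) \]
lies in $U$, because this is an open condition that holds for $L=L'\in U$. As $h^0(q(L))=h$, we have $|L''|=|q(L)|+\Phi(L')$. The system $|q(L)|$ has no horizontal fixed component, so $\Phi(L'')=\Phi(L')$. It follows that $\mathcal D$ is invariant under translation of $P$ by $N$. No non-zero translation preserves $\Theta$, so \eqref{theta} gives
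\begin{equation}\label{NJ}
N\cap J=0.
\end{equation}

If $q(L)$ has degree zero on the fibres, then, being effective, it is a pullback from $B$. In this case $N\subset J$, so $N=0$. Otherwise, the elements $\tau_t^*q(L)-q(L)$ of $N$ project onto $\Pic^0(A)$. By \eqref{NJ}, $N$ is then the graph of a homomorphism $\Pic^0(A)\to J$. Every such homomorphism is the pullback by a map $B\to A$, so after a shear we may assume that $N=0\times\Pic^0(A)$.

In both cases, $q(L)|_{B_t}$ is a line bundle $M_1$ that depends neither on $t$ nor on $L$. By the seesaw principle, $q(L)$ is the exterior product of $M_1$ and a line bundle on $A$. In particular, $M_1$ is effective.

\smallskip
\emph{Step 4: after this shear, $\alpha\cdot B_t=g$.}
Suppose that $M_1$ is not trivial, and take $L\in U$. Then $|L|$ has a member of the form $C+F_b$. For all but finitely many $b'\in B$, the line bundle $L_{b'}:=\OO(C+F_{b'})$ lies in $U$, and $\Phi(L_{b'})\leq C$. The morphism $b'\mapsto L_{b'}-q(L_{b'})$ thus has finite image, so it is constant. Hence $\OO(F_{b'}-F_b)\in N$ for all $b'$, which contradicts \eqref{NJ}.

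Therefore $M_1$ is trivial, and $\OO(\Phi(L))|_{B_t}\cong L|_{B_t}$ for $L\in U$. In view of \eqref{theta}, this means that translating a theta divisor by $M\in J$ changes its pullback under $f|_{B_t}:B\to J$ by $\pm M$, with a sign independent of $M$. This property characterises the Abel--Jacobi map up to sign and translation. The pullback of $\theta$ by that map has degree $g$, so $\alpha\cdot B_t=\Phi(L)\cdot B_t=g$.
\end{proof}

\subsection{Existence of irreducible bundles of prime rank}

When $g$ is large compared with $r$, the next bound is better than that of Theorem \ref{allranks}.

\begin{theorem}\label{prime}
If $r$ is an odd prime and $r^2\Delta\geq(r-1)(g+r-1)$, then an irreducible bundle exists.
\end{theorem}

\begin{proof}
The hypothesis says that $\rho_k\geq r(r-1)$. By Theorem \ref{nonfilt}(i), we may assume that $\varphi\notin r\Lambda$. Suppose that $\alpha$ is not good. Let $G\subset A$ be a subgroup of order $r$. It acts by translations on $Q_k$ and on $Y:=Y_k$.

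Consider the tuples $(C_1,\dots,C_m)$ of effective divisors, each of positive degree on the fibres, whose sum lies in $Q_k$. They form a compact space $W_m$. Its image $Y^{\geq m}\subset Y$ is closed, and consists of the horizontal divisors with at least $m$ components, counted with multiplicity. Put $Y^m:=Y^{\geq m}\setminus Y^{\geq m+1}$. By assumption, $Y$ is the union of the $r-1$ strata $Y^2,\dots,Y^r$.

We construct a $G$-equivariant continuous map $Y^m\to A$ for each of these strata. In a tuple lying over $Y^m$, each $C_i$ has exactly one horizontal component. Let $(r_i,\varphi_i)\in\mathbb Z\times\Lambda$ be the first two entries of the class of $C_i$. These pairs are not all equal: since $r$ is prime and $m\geq2$, equality would give $m=r$ and $\varphi\in r\Lambda$. Fix a total order on $\mathbb Z\times\Lambda$, and let $C'$ be the sum of the $C_i$ whose pair is the smallest. Its degree $r'$ on the fibres satisfies $0<r'<r$. Let $e\in\{1,\dots,r-1\}$ be the inverse of $r'$ modulo $r$. Send the tuple to $e$ times the value of the sum map of $C'$ at a fixed point of $B$.

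This function is continuous, because the classes of the $C_i$ are locally constant. It depends only on the image of the tuple in $Y^m$, and it descends continuously because the preimage of $Y^m$ in $W_m$ is proper over $Y^m$. Translation by $t\in G$ changes it by $er't=t$, as required. In particular, $G$ acts freely on $Y$.

Take $\FF=\mathbb Z/r$, and let $w\in H^2(BG;\FF)$ be the reduction of a generator of $H^2(BG;\mathbb Z)$. All powers of $w$ are non-zero. The pullback of $w$ to $A/G$ vanishes, since $H^2(A/G;\mathbb Z)$ is torsion-free. So $w$ vanishes on each $Y^m/G$.

A class that vanishes on a closed subset vanishes on a neighbourhood of it. Moreover, if two classes vanish respectively on two open sets covering a space, then their product is zero. By descending induction on $m$, the class $w^{r-m+1}$ therefore vanishes on $Y^{\geq m}/G$. Thus $w^{r-1}$ vanishes on $Y/G$.

However, Lemma \ref{acyclic} and the Cartan--Leray spectral sequence show that $H^{2r-2}(BG;\FF)\to H^{2r-2}(Y/G;\FF)$ is injective. This is a contradiction.
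\end{proof}

\subsection{Optimal bounds}

We now combine these results. The integer $N(r,g)$ was defined in the introduction.

\begin{theorem}\label{main}
Let $g\geq2$ and $r\geq2$.

(i) Let $X$ be a minimal non-K\"ahler elliptic surface over a curve of genus $g$, and let $(c_1,c_2)\in NS(X)\times\mathbb Z$. There is a non-filtrable bundle of rank $r$ on $X$ with these Chern classes if
\[ r^2\Delta(r,c_1,c_2)\geq(r-1)(g-1)+3, \]
and an irreducible one if
\[ r\Delta(r,c_1,c_2)\geq g. \]
For every $r$, the first statement fails in some genus if $3$ is replaced by $2$. For every $g$, the second fails in some rank if $g$ is replaced by a smaller real number.

(ii) We have $N(2,g)=2\lfloor(g+1)/2\rfloor+1$, and $N(r,g)=rg-\lfloor g/2\rfloor$ for all $r>g$.

(iii) For $3\leq r\leq g$, we have
\[ (r-1)g-1\leq N(r,g)\leq rg-\lfloor(r-1)/2\rfloor. \]
If $r$ is moreover prime, then $N(r,g)\leq(r-1)(g+r-1)$.
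\end{theorem}

\begin{proof}
The existence statements in (i) are contained in Theorems \ref{nonfilt} and \ref{allranks}. By Theorem \ref{allranks}, an irreducible bundle exists whenever the integer $rg-r^2\Delta$ is less than $r/2$ and at most $g/2$. Together with Theorem \ref{prime}, this gives the upper bounds on $N(r,g)$ for $r\geq3$.

In rank two, non-filtrable bundles are irreducible. Suppose that $4\Delta\geq2\lfloor(g+1)/2\rfloor+1$. If $\widehat c_1\notin2\Lambda$, then Theorem \ref{nonfilt}(ii) applies, since $4\Delta\geq g+1$. If $\widehat c_1\in2\Lambda$, then $2\Delta$ is an integer, so $2\Delta\geq\lfloor(g+3)/2\rfloor$ and Theorem \ref{nonfilt}(i) applies.

For the lower bounds, recall that there are non-K\"ahler principal bundles with any given base $B$ and fibre $T$ \cite[\S2]{BM}. First take $B$ general and $c_1=0$. By Theorem \ref{nonfilt}(i), there is no non-filtrable bundle with $r\Delta=c_2=\lfloor(g+1)/2\rfloor$. For $r=2$, this gives the lower bound on $N(2,g)$. For $g=3$ and any $r$, it gives a failure at $r^2\Delta=2r=(r-1)(g-1)+2$.

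Next take $B$ and $\varphi:B\to A$ as in Lemma \ref{hyper}(ii). Put $n=\deg\varphi=\lfloor g/2\rfloor+1$, and choose $c_1$ with $\widehat c_1=\varphi$. As $c_2$ varies, $r^2\Delta$ takes all values congruent to $-n$ modulo $r$. By Lemma \ref{hyper}(i) and Proposition \ref{criterion}, there is no irreducible bundle when
\begin{equation}\label{gap}
r^2\Delta<r(g+1)-2n.
\end{equation}
One such value is at least $rg-2n\geq(r-1)g-2$, which gives the lower bound in (iii). If $r>g$, then $n<r$, so $r^2\Delta=rg-n$ satisfies \eqref{gap}. This completes (ii). Finally, in this example $r\Delta=g-n/r$ tends to $g$ as $r\to\infty$, which completes (i).
\end{proof}

\begin{remark*}
For odd $g$, the right-hand side of \eqref{gap} is $(r-1)(g+1)$. It is natural to ask whether $N(r,g)\leq(r-1)(g+1)$ for all $r\geq3$. By \eqref{gap}, this would be an equality whenever $g\equiv-3\pmod{2r}$. Theorem \ref{allranks} proves the inequality when $3r>2g+2$, and Theorem \ref{prime} proves it for prime $r$ up to the error $(r-1)(r-2)$, which does not depend on $g$. We have not been able to prove it in general.
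\end{remark*}

\end{document}
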